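\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\co}{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\title{Stabilization of crown diagrams is necessary and unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A crown diagram records the vanishing cycles of a Morse 2-function from a closed 4-manifold to the sphere with one embedded critical circle. Diagrams of homotopic maps are related by stabilization and three genus-preserving moves, and it has been asserted that diagrams of equal genus need no stabilization. This paper shows that, in every genus $g\geq3$, the number of stabilizations needed can be arbitrarily large. More generally, there are homotopic maps of genus $g$ such that every generic homotopy between them has a fiber of genus as large as we please. The last section also shows that, in every such genus, stabilization is needed on a connected sum of complex projective planes.
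\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{introduction}
Generic maps to surfaces do for 4-manifolds much of what Morse functions do for 3-manifolds: they reduce the manifold to curves on a regular fiber, and they reduce the comparison of two such pictures to a list of moves. The crown diagrams of Williams \cite{W1} are among the most economical pictures of this kind. A closed oriented 4-manifold has one in every homotopy class of maps to $S^2$, and by \cite{W2} two diagrams from the same class are related by stabilization and three genus-preserving moves, called handleslide, multislide and shift. To extract invariants from diagrams, one needs to know how much stabilization is required. For Heegaard splittings the amount can be linear in the genus \cite{HTT}, and linear upper bounds are given in \cite{RS} for non-Haken manifolds and in \cite{J} in general. For crown diagrams, the answer given in \cite[Theorem 4.9]{W3} is that two diagrams of the same genus and homotopy class need no stabilization at all. That answer is the basis of the invariant proposed in \cite{W4}. The purpose of this paper is to show that the truth lies at the opposite extreme.

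Theorem \ref{unboundedthm} states that for every $g\geq3$ and every $n$ there is a closed 4-manifold with two homotopic crown maps of genus $g$ whose diagrams cannot be related without passing through genus greater than $n$. Thus no function of the genus bounds the number of stabilizations. The obstruction does not depend on the list of moves: every generic homotopy between the two maps has a fiber of genus greater than $n$, even if one map is first composed with a diffeomorphism. These manifolds have nontrivial fundamental group. Theorem \ref{scthm} shows that stabilization is also needed for simply connected manifolds, in every genus, and already for connected sums of projective planes. Both theorems remain true when the slides of \cite{W3} are added to the list of moves.

Both proofs follow the lower-genus fiber through the homotopy. Section \ref{torisection} constructs two-generator groups containing null-homologous tori that cannot be shrunk to nothing through surfaces of low genus. Section \ref{fibersection} realizes bordant surfaces as the fibers of homotopic crown maps on a single 4-manifold, without raising their genus. Section \ref{diagramsection} combines these results, and then treats the simply connected case by finding a crown map whose fiber is smoothly knotted. The closest earlier work we know is of two kinds. Islambouli \cite{I} distinguishes trisections by Nielsen classes of generating sets, an invariant which dies after linearly many stabilizations. Auckly \cite{Au} uses gauge theory to find surfaces that need arbitrarily many stabilizations to become isotopic, but his surfaces are related by diffeomorphisms, so they cannot tell diagrams apart.

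\begin{df}\label{crowndef}
Let $M$ be a smooth, closed, connected, oriented 4-manifold. A \emph{crown map of genus $g$} is a smooth map $f\co M\to S^2$ whose critical set is one circle of indefinite folds and cusps, on which $f$ is injective, and whose fibers over the two disks of regular values are connected of genus $g$ and $g-1$. These are the \emph{upper fiber} $\Sigma$ and the \emph{lower fiber} $F$. For $g\geq3$, the \emph{crown diagram} of $f$ is the pair $(\Sigma,\Gamma)$, where $\Gamma$ is the cyclic sequence of vanishing cycles of the fold arcs. A \emph{deformation} is a generic homotopy of Morse 2-functions. It may have definite folds and disconnected fibers. The genus of a disconnected surface is the sum of the genera of its components.
\end{df}

We use four standard modifications of a map to a surface; see \cite{Le}, \cite{Ba} and \cite[Section 3]{BS}. Each is a homotopy supported over a neighborhood of the point, arc or disk involved.
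\begin{enumerate}
\item \emph{Wrinkling} replaces a Lefschetz critical point of either chirality by an embedded circle with three cusps, whose higher-genus side is the inside.
\item A \emph{cusp merge} cancels two cusps that point into a common region of regular values, along an embedded arc in that region. It exists whenever the fibers over the arc are connected.
\item A \emph{fold merge} joins two fold arcs along an arc of regular values on the higher-genus side of both, creating two cusps. It exists whenever the two vanishing cycles, measured along the arc, meet transversely in one point.
\item Suppose an embedded critical circle bounds a disk of regular values on its lower-genus side, and the fibers just outside the disk are connected of genus $h$. An \emph{inversion}, also known as a flip-and-slip, consists of two flips and the Reidemeister-2 crossing of \cite[Proposition 2.5(3)]{W3}. It replaces the circle by an embedded cusped circle with connected fibers of genus $h+1$ inside. \emph{Stabilization} is inversion of the lower-genus disk of a crown map.
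\end{enumerate}

\section{Existence of tori without low-genus fillings}\label{torisection}
Suppose two surjections from surface groups onto a group $G$ give the same class in $H_2(G)$. By an argument of Livingston \cite{Li}, they become equivalent after adding enough handles on which they are trivial. Dunfield and Thurston \cite[Section 6]{DT} point out that the proof does not control the number of handles. This section shows that the genus alone cannot control it. The obstruction is the size of the level sets in a bordism.

\begin{df}\label{nbordant}
A \emph{surface over $G$} is a closed oriented surface with a map to $K(G,1)$. Two such surfaces are \emph{$n$-bordant} if there is an oriented bordism $V$ between them, over $G$, with a Morse function $V\to[0,1]$ that has distinct critical values, has the two surfaces as its regular levels $0$ and $1$, and has all regular levels of genus at most $n$. A surface is \emph{$n$-null} if it is $n$-bordant to the empty surface.
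\end{df}

This is an equivalence relation on surfaces of genus at most $n$, and it is preserved by homomorphisms of $G$.

\begin{thm}\label{torusthm}
For every $n$ there is a finitely presented group $G$, generated by two elements $a$ and $s$, and an element $b$ commuting with $a$, with the following property. The torus $T$ over $G$ whose standard generators map to $a$ and $b$ bounds an oriented 3-manifold over $G$, but is not $n$-null.
\end{thm}

The torus will be the boundary of a knot exterior in a large hyperbolic 3-manifold $Y$. A filling of $T$ has to sweep out $Y$, and, as in \cite{BCW,HTT}, surfaces of low genus have too little area to do so. The difficulty is that the fundamental group of a manifold with a crown map of small genus has small rank. The first lemma lowers the rank to two without opening a shortcut. It refines the embedding theorem of Higman, Neumann and Neumann \cite{HNN}. The use of projections to vertices of a tree is borrowed from bounded cohomology \cite{BBFIPP,FPS}.

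\begin{lemma}[Lowering the rank]\label{ranklemma}
Let $A$ be a finitely presented group, and let $C=\langle a\rangle$ be a proper infinite cyclic subgroup. Then $A$ embeds in a finitely presented group $G=\langle a,s\rangle$ such that $H_3(A;\Z/2)\to H_3(G;\Z/2)$ is onto, and there is an $A$-equivariant map $\pi\co G\to A/C$ with these properties.
\begin{enumerate}
\item If $x\in A$ then $\pi(x)=xC$. If $x\notin A$ then $\pi$ is constant on $xA$.
\item For any $g_0,g_1,g_2\in G$, there are at most ten cosets $Ax$ for which $\pi(xg_0)$, $\pi(xg_1)$ and $\pi(xg_2)$ are distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $H=A*\langle v\rangle$ and $B=\langle a,v\rangle$, so that $B$ is free of rank two and $H=A*_CB$. The Bass--Serre tree $\mathcal T$ of this amalgam has edge set $H/C$. Its vertices are the \emph{$A$-vertices} $H/A$ and the \emph{$B$-vertices} $H/B$. Choose $a_1,\ldots,a_r\in A\setminus C$ which, together with $a$, generate $A$, and put
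\[
\omega_j=a^{2^j}v\quad(1\leq j\leq2r),\qquad t_i=\omega_i\,a_i\,\omega_{r+i}^{-1}\quad(1\leq i\leq r),\qquad E=\langle v,t_1,\ldots,t_r\rangle.
\]
The path $I_i$ from $B$ to $t_iB$ has an initial edge $\omega_iC$ and a terminal edge $\omega_ia_iC$, which meet at the $A$-vertex $\omega_iA$. Let $X$ be the union of the segments $eI_i$ for $e\in E$ and $1\leq i\leq r$. We first show that $X$ has little overlap with its translates.

The segments $v^kI_i$ and $v^kt_i^{-1}I_i$ meet the vertex $B$ in the edges
\[
\Omega=\{v^k\omega_jC:k\in\Z,\ 1\leq j\leq2r\}.
\]
For $(k,i)\neq(l,j)$, consider the element
\begin{equation}\label{word}
(v^k\omega_i)^{-1}(v^l\omega_j)=v^{-1}a^{-2^i}v^{l-k}a^{2^j}v
\end{equation}
of $B$. Its reduced form begins with $v^{-1}$, ends with $v$, and determines $i$, $j$ and $l-k$. When $l=k$ this is because the nonzero differences $2^j-2^i$ are distinct. In particular the edges listed in $\Omega$ are distinct. Suppose next that $x\in B$ carries two different edges of $\Omega$ into $\Omega$, say
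\[
xv^k\omega_i=v^{k'}\omega_{i'}a^p,\qquad xv^l\omega_j=v^{l'}\omega_{j'}a^q.
\]
Then \eqref{word} equals $a^{-p}wa^q$, where $w$ is the corresponding word with primed indices. Hence $p=q=0$ and $i=i'$, and therefore
\begin{equation}\label{inv}
x\in\langle v\rangle.
\end{equation}

Let $\widehat E$ be the free group on $v,t_1,\ldots,t_r$. Regard it as a graph of groups with one vertex group $\langle v\rangle$ and $r$ loops carrying the trivial group, and let $\widehat X$ be its tree, with each edge subdivided once. The equivariant map $\widehat X\to X$ is locally injective, since the edges listed in $\Omega$ are distinct and $a_i\notin C$. So it is an isomorphism. The kernel of $\widehat E\to E$ then fixes the base vertex, so it lies in $\langle v\rangle$ and is trivial. We conclude that $E$ is free of rank $r+1$ and that each $A$-vertex of $X$ has valence two in $X$ and is the midpoint of $eI_i$ for a unique pair $(e,i)$. Also, $E$ is transitive on the $B$-vertices of $X$, and the edges of $X$ at $B$ are exactly $\Omega$. By \eqref{inv}, if $X$ and $xX$ share two edges at a $B$-vertex, then $x\in E$. Since $X\cap xX$ is connected, it follows that
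\begin{equation}\label{overlap}
X\cap xX\text{ contains at most one $A$-vertex, for every }x\in H\setminus E.
\end{equation}

The elements $v^iav^{-i}$, $0\leq i\leq r$, freely generate a subgroup $E'\subset B$. Define $G$ to be the HNN extension that identifies $E'$ with $E$:
\[
G=\big\langle H,s\ \big|\ sas^{-1}=v,\quad s(v^iav^{-i})s^{-1}=t_i\ \ (1\leq i\leq r)\big\rangle.
\]
It is finitely presented. The subgroup $\langle a,s\rangle$ contains $v$, hence every $t_i$, hence every $a_i$, so it is $G$. Since $E'$ is free, the Mayer--Vietoris sequence shows that $H_3(A;\Z/2)=H_3(H;\Z/2)$ maps onto $H_3(G;\Z/2)$.

Now we define $\pi$. Let $\mathcal S$ be the tree of the HNN extension. Its edges at the vertex $H$ correspond to the cosets in $H/E\sqcup H/E'$. To each $g\in G$ assign a subtree $X(g)\subset\mathcal T$ as follows. If $g\in H$, it is the vertex $gB$. Otherwise the path in $\mathcal S$ from $H$ to $gH$ begins with an edge $xE$ or $xE'$, and $X(g)$ is the subtree $xX$ or the vertex $xB$, respectively. For an $A$-vertex $w$ and a subtree $Z$ of one of these types, let $e_w(Z)$ be the following edge at $w$. If $w\notin Z$, it is the first edge of the path from $w$ to $Z$. If $w\in Z$, it is the initial edge of the segment of $Z$ with midpoint $w$. These constructions are $H$-equivariant. The edges at the vertex $A$ form the set $A/C$, and we put
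\[
\pi(g)=e_A(X(g)).
\]
If $x\in A$ then $\pi(x)=xC$. If $x\notin H$ then $X(g)$ is the same for all $g\in xA$. If $x\in H\setminus A$, the vertices $gB$ with $g\in xA$ are all adjacent to $xA$, so they lie in one direction from $A$. This proves (1).

For (2), suppose the three edges $\pi(xg_i)$ are distinct. Then no two of the vertices $xg_iH$ lie in one component of $\mathcal S\setminus\{H\}$, so $x^{-1}H$ is the median of the vertices $g_iH$. This determines the coset $Hx$. After translating the triple, we may therefore assume $x\in H$. Put $Z_i=X(g_i)$ and $w=x^{-1}A$, so that $\pi(xg_i)=x\,e_w(Z_i)$. It remains to count the $A$-vertices $w$ at which the edges $e_w(Z_i)$ are distinct. If there are any, the $Z_i$ are distinct, and there are three cases.

If $w$ lies in none of the $Z_i$, it separates them from one another, and at most one vertex does that. If $w$ lies in two or more of them, there are at most three possibilities by \eqref{overlap}. Finally, suppose $w$ lies in $Z_i$ alone. Only two edges at $w$ belong to $Z_i$, so $e_w(Z_j)$ is not in $Z_i$ for some $j\neq i$. Then $w$ is the point of $Z_i$ nearest to $Z_j$, which leaves at most six possibilities.
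\end{proof}

The second lemma translates genus into the size of a cycle. Let $C_j(G)$ be the $\Z/2$ vector space whose basis is the set of $G$-orbits of $(j+1)$-tuples of elements of $G$, with the usual boundary map, and let $\|c\|$ be the number of simplices in a chain $c$. Call two 2-cycles \emph{$L$-connected} if they are the ends of a finite sequence of 2-cycles, each of norm at most $L$, in which consecutive terms differ by the boundary of one 3-simplex.

\begin{lemma}[Bounding the cycles]\label{cyclelemma}
For every $n$ there is an $L$ with the following property. If $G$ is any group and the torus given by commuting elements $a,b\in G$ is $n$-null, then the cycle $z=(1,a,ab)+(1,b,ab)$ is $L$-connected to $0$.
\end{lemma}
\begin{proof}
We use three elementary facts. If $y+y'=\partial c$, then $y$ and $y'$ are $(\|y\|+4\|c\|)$-connected. Homomorphisms preserve $L$-connectedness. Adding a cycle $y''$ to two $L$-connected cycles makes them $(L+\|y''\|)$-connected.

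For each $h\geq1$, fix a surface $S_h$ of genus $h$ and a cycle $z_h\in C_2(\pi_1S_h)$ representing its fundamental class. For $h=1$ take the cycle in the statement. A \emph{standard cycle} of a connected genus $h$ surface over $G$ is the image of $z_h$ under the homomorphism to $G$ given by some homeomorphism with $S_h$ and some base path. The standard cycle of a sphere is $0$, and a standard cycle of a disconnected surface is a sum of standard cycles of its components. A surface of genus at most $n$ has at most $n$ components that are not spheres.

Two standard cycles of a connected surface differ by an automorphism of $\pi_1S_h$ and a conjugation in $G$. The group $\operatorname{Aut}(\pi_1S_h)$ is finitely generated \cite{FM}. For each $\alpha$ in a finite symmetric generating set, $z_h+\alpha z_h$ is a boundary, so there is one $L'$ such that all these pairs are $L'$-connected. Applying an arbitrary automorphism $\beta$ shows that $\beta z_h$ and $\beta\alpha z_h$ are $L'$-connected. Hence so is any pair in the orbit of $z_h$. Conjugation changes a cycle $y$ by the boundary of a prism with at most $3\|y\|$ simplices. Thus any two standard cycles of a surface of genus at most $n$ are connected, with a constant depending only on $n$.

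Passing a critical level changes only those components of the level set that bound one connected elementary cobordism $U$. When all levels have genus at most $n$, there are finitely many possibilities for $U$ up to homeomorphism. For each of them fix a chain in $C_3(\pi_1U)$ whose boundary is a standard cycle of $\partial U$. Its image in $C_3(G)$ connects standard cycles of the two adjacent levels, again with a constant depending only on $n$. Concatenating these sequences proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torusthm}]
Take $L$ from Lemma \ref{cyclelemma}, and fix $\ell>270\pi(L+2)$. By residual finiteness there are closed oriented hyperbolic 3-manifolds of arbitrarily large injectivity radius. Choose one, $Y=\Hy/\Lambda$, into which the box
\[
R=[0,\ell]\times[0,\ell]\times[1,2]
\]
in the upper half-space embeds. Every knot in $Y$ is homotopic to one whose exterior is irreducible with incompressible boundary \cite{My}. Let $N$ be such an exterior for a null-homotopic knot, let $T=\partial N$, and let $a,b$ be a basis of $\pi_1T\subset A=\pi_1N$. The homomorphism $\theta\co A\to\Lambda$ induced by inclusion kills $a$ and $b$.

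Let $G$ and $\pi$ be given by Lemma \ref{ranklemma}. The torus $T$ bounds $N$ over $G$. Since $N$ is aspherical with nonempty boundary, $H_3(A;\Z/2)=0$, and so
\begin{equation}\label{h3}
H_3(G;\Z/2)=0.
\end{equation}

Fix $o\in\Hy$. For $g\in G$ put $[g]=\theta(\pi(g))\cdot o$, which makes sense because $\theta(a)=1$. Given a simplex $\sigma=(g_0,\ldots,g_j)$ with $j\geq2$ and a coset $Ax$, the points $[xg_0],\ldots,[xg_j]$ span a geodesic simplex in $\Hy$ that is well defined up to $\Lambda$. Call its projection to $Y$ a \emph{trace} of $\sigma$. By Lemma \ref{ranklemma}(2), at most ten traces of $\sigma$ are nondegenerate. Forming traces commutes with taking faces.

For $c\in C_3(G)$, let $u_c\co Y\to\Z/2$ be the number of times, modulo 2, that the traces of the simplices of $c$ cover a point. This function is defined almost everywhere and is additive in $c$. The traces with at least three distinct vertices form a finite singular chain, whose boundary consists of the traces of $\partial c$ together with triangles of zero area. Therefore:
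\begin{enumerate}
\item[(a)] Off the nondegenerate traces of $\partial c$, the function $u_c$ agrees almost everywhere with a locally constant function. These traces have total area at most $10\pi\|\partial c\|$.
\item[(b)] If $c$ is a boundary, then $u_c=0$, since the boundary of a 4-simplex in $\Hy$ has degree zero.
\item[(c)] If $c$ is one simplex, then $u_c$ is supported on a set of volume less than $10.2$, since a hyperbolic tetrahedron has volume less than $1.02$.
\end{enumerate}

Let $z$ be the cycle of Lemma \ref{cyclelemma}. We claim that $u_c=1$ whenever $\partial c=z$. By \eqref{h3} and (b), it suffices to check this for a chain $c\in C_3(A)$ representing the fundamental class of $(N,T)$. By Lemma \ref{ranklemma}(1), only the coset $A$ contributes, so $u_c$ is the degree of the straightening of $\theta_*c$. The homomorphism of pairs $(A,\pi_1T)\to(\Lambda,1)$ is realized by a map $(N,T)\to(Y,\mathrm{point})$. Extending this map by a constant over the neighborhood of the knot gives a self-map of $Y$ that induces the identity on $\Lambda$. That map has degree one, which proves the claim.

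Now suppose $T$ is $n$-null. Lemma \ref{cyclelemma} gives 3-simplices $\sigma_1,\ldots,\sigma_m$ whose partial sums $c_j=\sigma_1+\cdots+\sigma_j$ satisfy $\|\partial c_j\|\leq L+2$ and $\partial c_m=z$. Let $R_j\subset R$ be the set where $u_{c_j}=1$. Up to null sets, $R_0$ is empty and $R_m=R$. On $R$, Euclidean lengths are at most twice hyperbolic lengths. By (c), the Euclidean volume of $R_j$ changes at each step by less than $82<\ell^2/3$. So for some $j$ the set $R_j$ fills between one third and two thirds of $R$. Let $K\subset R$ be the part of $R$ covered by the nondegenerate traces of $\partial c_j$. By (a), its Euclidean area is at most $40\pi(L+2)$.

Choose two points of $R$ independently and uniformly. With probability at least $4/9$ exactly one of them lies in $R_j$, and then every path between them in $R$ meets $K$. Join them by changing one coordinate at a time. Each of the three resulting segments lies on a uniformly distributed line parallel to an axis. Every face of $R$ has area at least $\ell$, so such a line meets $K$ with probability at most $\operatorname{area}(K)/\ell$. Hence
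\[
\frac49\leq\frac{3\cdot40\pi(L+2)}{\ell},
\]
contrary to the choice of $\ell$.
\end{proof}

\begin{ex}\label{rhoex}
Let $2\leq h\leq n$, let $G$ be as in Theorem \ref{torusthm}, and let $F$ be a surface of genus $h$ with standard generators $x_1,y_1,\ldots,x_h,y_h$. Define surjections $\rho_0,\rho_1\co\pi_1F\to G$ by
\[
\rho_0\co(x_1,y_1,x_2)\mapsto(a,1,s),\qquad\rho_1\co(x_1,y_1,x_2)\mapsto(a,b,s),
\]
sending all other generators to $1$. The first extends over a handlebody, so $(F,\rho_0)$ is $n$-null. Compressing $y_2,\ldots,y_h$ shows that $(F,\rho_1)$ is $n$-bordant to $T$, so it bounds over $G$ but is not $n$-null. In particular, $\rho_0$ and $\rho_1$ are homologous, yet they remain inequivalent after adding $n-h$ trivial handles, even modulo automorphisms of $G$.
\end{ex}

\section{Prescribing the fiber of a crown map}\label{fibersection}
The known existence proofs for crown maps \cite{W1,BS,W3} raise the genus of the fiber by an uncontrolled amount, which would erase the distinction in Example \ref{rhoex}. This section keeps the fiber fixed and changes the 4-manifold instead. The manifold appears as the middle level of a bordism, as in the stable classification of Kreck \cite{K}.

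\begin{thm}\label{realthm}
Let $G$ be a finitely presented group, and let $F$ be a closed connected oriented surface of genus $h\geq1$. Let $\rho_0,\rho_1\co\pi_1F\to G$ be surjections such that $(F,\rho_0)$ and $(F,\rho_1)$ are bordant over $G$. Then there is a closed oriented 4-manifold $M$ with $\pi_1M=G$ and a pair of homotopic crown maps $f_0,f_1\co M\to S^2$ of genus $h+1$ whose lower fibers, as surfaces over $G$, are $(F,\rho_0)$ and $(F,\rho_1)$.
\end{thm}

Call a map $f\co Z\to S^2$ on an oriented 4-manifold \emph{flexible} if the homomorphism
\[
\pi_2(Z)\to\Z/2\oplus\Z,\qquad x\mapsto\big(w_2(x),\deg f|_x\big)
\]
is onto. The theorem rests on the following lemma.

\begin{lemma}[Surgery without raising the genus]\label{surgerylemma}
Let $f\co Z\to S^2$ be a flexible crown map with at least one cusp. Let $W$ be the oriented trace of a surgery on a circle $\lambda\subset Z$, with new boundary $Z'$, and let $\Phi\co W\to S^2$ be any extension of $f$. Then $\Phi|_{Z'}$ is homotopic to a flexible crown map $f'$ of the same genus, with at least one cusp, whose lower fiber is homotopic in $W$ to that of $f$.
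\end{lemma}
\begin{proof}
First we move $\lambda$ into the upper fiber $\Sigma$. The manifold $Z$ is built from $\Sigma\times D^2$ with handles of index at least two, so $\pi_1\Sigma\to\pi_1Z$ is onto. It kills the vanishing cycles $\gamma_1,\gamma_2$ on the two sides of a cusp, and these meet once. Cut $\Sigma$ along $\gamma_1$ and cap off with disks centered at $p$ and $q$. In the resulting surface $\Sigma'$ the curve $\gamma_2$ becomes an arc from $p$ to $q$, and
\[
\pi_1\Sigma/\langle\!\langle\gamma_1\rangle\!\rangle=\pi_1(\Sigma',p)*\langle\gamma_2\rangle.
\]
So the class of $\lambda$ is represented by $r\gamma_2$ for some loop $r$ in $\Sigma'$. Pushing $p$ around this loop shows that the path $r\gamma_2$ is homotopic, rel endpoints, to an embedded arc. That arc closes up to a simple closed curve $c\subset\Sigma$ which meets $\gamma_1$ once and is homotopic in $Z$ to $\lambda$.

Next we perform one particular surgery on $c$. Choose a coordinate $w$ on a small disk of regular values around $f(c)$. A neighborhood of $c$ can be identified with $S^1\times\{\xi\in\C\times\R:|\xi|\leq3\}$, where $\xi=(w,y)$ and $f=w$. Remove the part where $|\xi|<2$ and glue in
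\[
\{(\xi,\zeta)\in\R^3\times\C:|\zeta|^2=|\xi|^2-1,\ |\xi|\leq2\}\cong S^2\times D^2
\]
by $(\xi,\zeta)\mapsto(\zeta/|\zeta|,\xi)$. The function $w$ extends over the new piece, with fibers $|\zeta|^2-y^2=|w|^2-1$. It has one circle of indefinite folds, over $|w|=1$, whose higher-genus side is the outside and whose vanishing cycle is $c$. Since $c$ meets $\gamma_1$ once, a fold merge joins this circle to the original one. The result is a crown map $f'$ with the same genus, the same lower fiber, and two more cusps. Up to homotopy, $f$ and $f'$ extend over the trace of this surgery by sending the 2-handle into the small disk.

It remains to identify this trace and this extension with $(W,\Phi)$. Up to homotopy and diffeomorphism rel $Z$, such a pair is determined by the attaching circle, its framing, and a null-homotopy of its image in $S^2$. These data may be carried along an isotopy, and any homotopy of a circle in a 4-manifold can be perturbed to an isotopy. So move $\lambda$ to $c$. The resulting data differ from those of our surgery by an element of $\pi_1SO(3)\oplus\pi_2S^2=\Z/2\oplus\Z$. A further isotopy which sweeps $c$ once over a class $x\in\pi_2(Z)$ changes this element by $(w_2(x),\pm\deg f|_x)$. Since $f$ is flexible, the difference can be removed.

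Finally, spheres in $Z$ can be pushed off $\lambda$, so $f'$ is flexible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realthm}]
Let $V$ be a connected bordism over $G$ between the two surfaces. Blow up $V\times S^2$ along an arc joining its two ends, replacing each normal 4-ball by a punctured $\CPb$. This gives a 5-dimensional bordism $W$ between two copies of $Z=(F\times S^2)\#\CPb$, with maps to $K(G,1)$ and to $S^2$. Call the second map $\Phi$.

The homomorphism $\pi_1W\to G$ is onto, and its kernel is normally finitely generated because $G$ is finitely presented. Kill the kernel by surgery on interior circles. Both maps extend over the surgeries, the second because $S^2$ is simply connected. Now $\pi_1W=G$, and the fundamental group of each end maps onto it. By handle trading \cite{Wa2}, $W$ has a handle decomposition with only 2- and 3-handles. Let $M$ be the level between them. Then $\pi_1M=G$, and $M$ is obtained from either end by surgeries on circles, whose traces lie in $W$.

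On each end, $\Phi$ is a Lefschetz fibration with fiber $F$ and one critical point. Wrinkling makes it a crown map of genus $h+1$ with three cusps and lower fiber $F$. It is flexible, because of a section and the exceptional sphere. Apply Lemma \ref{surgerylemma} to the handles one at a time, starting from the end labeled $i$. This gives a crown map $f_i$ of genus $h+1$ homotopic to $\Phi|_M$, whose lower fiber is homotopic in $W$ to the fiber in that end.
\end{proof}

\section{Non-uniqueness results for crown diagrams}\label{diagramsection}
The handleslide, multislide and shift are defined by model deformations, described in \cite[Section 2]{W2} and \cite{BH}. The exterior of the lower fiber is obtained from $\Sigma\times D^2$ by attaching fiber-framed 2-handles along $\Gamma$. Following \cite[Remark 4.4]{W3}, we say two crown diagrams are related by \emph{slides} if these handlebodies are related by handleslides and isotopy. All that we need to know about the moves is what they do to the lower fiber.

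\begin{lemma}\label{pairlemma}
A crown diagram determines the pair $(M,F)$ up to orientation-preserving diffeomorphism. This diffeomorphism type is unchanged by handleslides, multislides, shifts and slides. Stabilization replaces $(M,F)$ with $(M,\Sigma)$.
\end{lemma}
\begin{proof}
A diagram of genus at least three determines its crown map up to diffeomorphisms of source and target \cite[Section 4]{Be}, which gives the first statement.

A handleslide deformation pushes a fold arc across the higher-genus disk and back. A multislide or shift deformation is a fold merge across that disk followed by a cusp merge. In each case there is a continuous path $p_t$ of regular values of $f_t$ which stays in the lower-genus region. The fibers $f_t^{-1}(p_t)$ form an isotopy between the two lower fibers.

Slides preserve the exterior of $F$. Since $F$ has genus at least two, every diffeomorphism of the boundary $S^1\times F$ is isotopic to one of the form $(u,x)\mapsto(\kappa(x)u^{\pm1},\psi(x))$ by \cite{Wd}, and such a map extends over $D^2\times F$.

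A stabilization does not disturb the fiber over the center of the higher-genus disk, and that fiber becomes the new lower fiber.
\end{proof}

\begin{thm}\label{unboundedthm}
For every $g\geq3$ and every $n$ there is a closed oriented 4-manifold $M$ with homotopic crown maps $f_0,f_1\co M\to S^2$ of genus $g$ such that the following hold.
\begin{enumerate}
\item Every sequence of stabilizations, handleslides, multislides, shifts, slides and their inverses that connects their crown diagrams passes through a diagram of genus greater than $n$.
\item For every diffeomorphism $\varphi$ of $M$, every deformation from $f_0$ to $f_1\circ\varphi$ has a regular fiber of genus greater than $n$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $n\geq g$. Apply Theorem \ref{realthm} to Example \ref{rhoex} with $h=g-1$. Regard every surface in $M$ as a surface over $\pi_1M$. Then the lower fiber $F_0$ of $f_0$ is $n$-null, and the lower fiber $F_1$ of $f_1$ is not. Being $n$-null depends only on the diffeomorphism type of the pair formed by $M$ and the surface.

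If all regular fibers of a Morse 2-function have genus at most $n$, then any two of them are $n$-bordant, through the preimage of a generic arc. In particular this holds for the upper and lower fibers of a crown map of genus at most $n$. By Lemma \ref{pairlemma}, every move between diagrams of genus at most $n$ therefore preserves the property that the lower fiber is $n$-null. This proves (1).

For (2), let $\alpha_t$ be a deformation from $f_0$ to $f_1\circ\varphi$ with all regular fibers of genus at most $n$. Its critical image in $[0,1]\times S^2$ is a smooth surface of single fold values, away from a set of dimension at most one. For almost every $p\in S^2$, the segment $[0,1]\times\{p\}$ misses that set, is transverse to the surface, and has its endpoints off the surface. By the local model for folds,
\[
V=\{(t,x):\alpha_t(x)=p\}
\]
is then a smooth oriented 3-manifold on which $t$ is a Morse function with distinct critical values. Its regular levels are regular fibers. Projecting $V$ to $M$ makes it an $n$-bordism between a fiber of $f_0$ and a fiber of $f_1\circ\varphi$. So $\varphi^{-1}(F_1)$ is $n$-null, a contradiction.
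\end{proof}

The fundamental group is essential to that argument. In the simply connected case we use the smooth structure of the exterior of the fiber instead.

\begin{thm}\label{scthm}
For every $g\geq3$, the manifold $(g-1)\CP\#(9g-8)\CPb$ has two homotopic crown maps of genus $g$ whose diagrams are not related by handleslides, multislides, shifts and slides.
\end{thm}

Put $k=g-1$. Let $E(1)=\CP\#9\CPb$ be the rational elliptic surface, which has nine disjoint sections of square $-1$. The manifold in the theorem is
\[
M=\underbrace{E(1)\#\cdots\#E(1)}_{k}\#\CPb.
\]
The two maps are constructed in the next two lemmas. The first uses the broken fibration on a connected sum from \cite{ADK,P}, and the familiar fact that fiber sums can be built from round handles; see for example \cite{BSu}.

\begin{lemma}[A knotted fiber]\label{knottedlemma}
There is a crown map $f_0\co M\to S^2$ of genus $g$ whose lower fiber $F_0$ meets every smoothly embedded sphere of square $+1$. There are classes $\sigma,e\in H_2(M)$ with
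\[
\sigma^2=e^2=-1,\qquad\sigma\cdot e=e\cdot[F_0]=0,\qquad\sigma\cdot[F_0]=1.
\]
\end{lemma}
\begin{proof}
Take $k$ copies of the elliptic fibration $E(1)\to S^2$, with disjoint sets of critical values, and choose disjoint closed disks $U_1,\ldots,U_{k-1}$ of common regular values. We join copy $j$ to copy $j+1$ as follows. In each of the two copies take a thin neighborhood of a section over a disk slightly larger than $S^2\setminus\operatorname{int}U_j$. Different sums use disjoint sections. Give the neighborhood coordinates $(w,\zeta)$ in which the fibration is $w$ and $S^2\setminus\operatorname{int}U_j=\{|w|\leq1\}$. Remove the ball $|w|^2+|\zeta|^2<1$ from each copy. Identify what remains of the two neighborhoods with the two halves $y\geq0$ and $y\leq0$ of the hypersurface
\[
|w|^2+|\zeta|^2-y^2=1,
\]
conjugating $\zeta$ on one side. This forms the oriented connected sum, and $w$ is smooth on it. There is one new circle of indefinite folds, over $\partial U_j$. Outside $U_j$ the two fibers are joined by a tube, and inside they are not.

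Over a regular value outside all the $U_j$, the fiber is now the connected sum $F_0=T_1\#\cdots\#T_k$ of one torus from each copy. Let $\sigma$ be the class of a section of the first copy that has not been used. Blow up a regular point off this section, in another fiber outside the $U_j$, and let $e$ be the exceptional class. Invert each disk $U_j$ and wrinkle each Lefschetz point. The critical image now consists of disjoint cusped circles bounding disjoint disks, with fibers of genus $k+1$ inside the disks and connected fibers of genus $k$ outside. Cusp merges along disjoint arcs unite these circles and give a crown map $f_0$. All these homotopies can be kept away from $F_0$.

Let $Q_i$ be the exterior of $T_i$ in $E(1)$, so that $\partial Q_i=S^1\times T_i$. Each of the removed balls meets $T_i$ in a standard disk, and the gluings commute with rotation around these disks. So, before the blow-up, the exterior of $F_0$ is
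\[
(Q_1\sqcup\cdots\sqcup Q_k)\cup(S^1\times D),
\]
where $D$ is the 3-manifold obtained from the union of the $T_i\times[0,1]$ by joining consecutive components with 1-handles. Let $P$ be a sphere with $k$ holes. Then $D$ embeds in $S^1\times P$ as a neighborhood of the boundary together with $k-1$ arcs. Hence the exterior embeds, preserving orientation, in a closed manifold
\[
(Q_1\sqcup\cdots\sqcup Q_k)\cup(S^1\times S^1\times P).
\]
The elliptic surface $E(k)$ is a union of the same pieces. Every orientation-preserving diffeomorphism of $\partial Q_i$ extends over $Q_i$ (see \cite{Ma} and \cite[Section 8.3]{GS}), so our closed manifold is $E(k)$. Thus the exterior of $F_0$ in $M$ embeds in $E(k)\#\CPb$.

The latter is a K\"ahler surface with $b^+=2k-1\geq3$, so it has a nonzero Seiberg--Witten invariant. A sphere of square $+1$ would split it as the connected sum of $\CP$ and a manifold with $b^+>0$, which would make all these invariants vanish \cite[Section 2.4]{GS}. So there is no such sphere in the exterior of $F_0$.
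\end{proof}

\begin{lemma}[A standard fiber]\label{standardlemma}
The manifold $M'=(S^2\times S^2)\#(k-1)\CP\#9k\CPb$ has a crown map $f'$ of genus $g$ whose lower fiber is homologous to $S=S^2\times\{\mathrm{point}\}$ and misses an embedded sphere of square $+1$.
\end{lemma}
\begin{proof}
Blow up the projection $S^2\times S^2\to S^2$ at points of distinct fibers other than $S$, using both orientations. This gives an achiral Lefschetz fibration on $M'$ with fiber $S$. Since $k\geq2$, one of the singular fibers contains a sphere of square $+1$. Wrinkling and cusp merges give a crown map of genus one with lower fiber $S$. Stabilize it $k$ times.

The upper fiber of a crown map is isotopic to the lower fiber with a thin tube added along an arc, and a sphere in a 4-manifold can be pushed off an arc. So if the lower fiber misses a sphere of square $+1$, the same is true of the upper fiber. By the last part of the proof of Lemma \ref{pairlemma}, this property persists through the stabilizations.
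\end{proof}

\begin{proof}[Proof of Theorem \ref{scthm}]
The manifolds $M$ and $M'$ are diffeomorphic, because $(S^2\times S^2)\#\CPb\cong\CP\#2\CPb$. Put $\alpha=[F_0]$ and $\beta=\sigma+e+\alpha$. Then $\alpha^2=\beta^2=0$ and $\alpha\cdot\beta=1$. The orthogonal complement of $\alpha$ and $\beta$ is unimodular, with $b^+=k-1$ and $b^-=9k$, and it contains the class $e+\alpha$ of square $-1$. Being odd and indefinite, it is diagonalizable. So there is an isometry $H_2(M)\to H_2(M')$ taking $\alpha$ to $[S]$.

By a theorem of Wall \cite{Wa1}, if $Z$ is closed, simply connected and indefinite, then every isometry of $H_2(Z\#(S^2\times S^2))$ is induced by a diffeomorphism. Hence our isometry is induced by a diffeomorphism $\psi\co M\to M'$. The crown map $f_1=f'\circ\psi$ has fiber class $\alpha$. On a simply connected 4-manifold with odd intersection form, a map to $S^2$ is determined up to homotopy by its fiber class \cite[Theorems 1 and 2]{KMT}. So $f_1$ is homotopic to $f_0$.

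The lower fiber of $f_1$ misses a sphere of square $+1$, and the lower fiber of $f_0$ does not. The theorem now follows from Lemma \ref{pairlemma}.
\end{proof}

\begin{rmk}\label{errorrmk}
Theorem 4.9 of \cite{W3} has two cases, and it is the first that fails. It asserts that a stabilization, followed by genus-preserving moves and then a destabilization, can be replaced by genus-preserving moves. Given any sequence of moves between the diagrams of Theorem \ref{unboundedthm}, repeated use of this assertion would lower the maximal genus in the sequence to $g$. The uniqueness theorem of \cite{W2}, which allows stabilization, is not contradicted. The proof of invariance in \cite[Section 3]{W4} relies on the removal of stabilizations, so that result and its application to knot surgery manifolds need another argument. We make no claim about their conclusions. Theorem \ref{scthm} does show that a quantity which is unchanged by slides can take different values on two diagrams of the same genus and homotopy class of a standard manifold.
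\end{rmk}

\begin{rmk}
Two questions remain open here. The manifold in Theorem \ref{unboundedthm} depends on $n$, and we do not know whether the diagrams of a fixed genus and homotopy class on a single manifold can require unboundedly many stabilizations. In the simply connected case we have shown only that at least one stabilization is needed.
\end{rmk}

\end{document}
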